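\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=30mm]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}
\newcommand{\pet}{\pi_1^{\mathrm{\acute et}}}
\newcommand{\piN}{\pi_1^{\mathrm N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
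\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cHom}{\mathcal H\!om}

\title{Fundamental group schemes and quasi-torsor towers of proper splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a splinter that is proper over a Noetherian domain $R=H^0(X,\cO_X)$
not containing $\bbQ$. We prove that the towers of quasi-torsor covers of $X$
with ring of global functions $R$ have degree bounded in terms of $X$ alone.
If $R$ is a field or a Dedekind domain, it follows that the fundamental group
scheme of a big open subset of $X$ is finite and linearly reductive. This removes
from theorems of Vial the hypotheses of projectivity, of global $F$-regularity and,
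in mixed characteristic, of a log Fano boundary. The proof uses foliations and
the killing of cohomology by finite covers, in place of the $F$-signature and
the perfectoid signature.
\end{abstract}

\maketitle

\section{Introduction}

The regular locus of a complex log Fano variety has finite fundamental group.
This is due to Xu \cite{Xu} for the \'etale group and to Braun \cite{Bra} for the
topological one. When a prime $p$ is not invertible, the Fano condition is usually
replaced by a splitting condition. A basic one is to be a \emph{splinter}: a
Noetherian scheme $X$ such that $\cO_X$ is a direct summand of $\pi_*\cO_Y$ for
every finite surjective $\pi\colon Y\to X$.

In characteristic $p$, finiteness theorems have been obtained under the stronger
assumption that $X$ is projective and globally $F$-regular.
Carvajal-Rojas--Schwede--Tucker \cite{CRST} treated $\pet(X^{\reg})$. Vial
\cite[Thms.~A and~C]{Via} proved that the Nori fundamental group scheme of $X^{\reg}$
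is finite and linearly reductive, and that towers of quasi-torsor covers stabilize.
Jovinelly--Lehmann--Riedl \cite{JLRa} then constructed a largest purely inseparable
crepant cover of $X$. These proofs all rest on the positivity of an $F$-signature.
For a proper splinter over an algebraically closed field, Krah--Vial \cite{KV} showed
that $X$ itself has trivial Nori fundamental group scheme. For its regular locus,
\cite[Thm.~B]{Via} gives linear reductivity but not finiteness.

In mixed characteristic, Cai--Lee--Ma--Schwede--Tucker \cite[Thm.~7.4]{CLMST} and Vial
\cite[Thm.~C]{Via} use the perfectoid signature. They assume that $X$ is projective over
a complete local ring, and that there is a boundary $\Delta$ such that $-(K_X+\Delta)$ is
ample and the small perturbations of $(X,\Delta)$ are globally $+$-regular. Even without
perturbations, the existence of such a boundary on a splinter is a conjecture
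\cite[Conj.~6.17]{BMP}; see \cite{OPTWX} for results in its direction.
\medskip

This paper shows that being a proper splinter is enough, in positive and in mixed
characteristic.

\begin{setup}\label{setup}
$R$ is a Noetherian domain that does not contain $\bbQ$, with field of fractions $K$,
and $X$ is a splinter, proper over $R$, with $H^0(X,\cO_X)=R$.
\end{setup}

An open subset is \emph{big} if its complement has codimension at least $2$.

\begin{thmintro}\label{thm:A}
In Setup~\ref{setup}, assume that $R$ is a field or a Dedekind domain. Let $U\subseteq X$
be a big open and let $x\in U(R)$. There is a finite flat linearly reductive $R$-group
scheme $\piN(U,x)$ such that, for every finite flat $R$-group scheme $G$, the homomorphisms
$\piN(U,x)\to G$ classify the pointed $G$-torsors over $(U,x)$.
\end{thmintro}

Over a field, $\piN(U,x)$ is Nori's group scheme, and the projective globally $F$-regular
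case is \cite[Thm.~A]{Via}. Over a Dedekind domain such as $\mathbb Z$ or $\mathbb Z_p$, it
is the fundamental group scheme considered in \cite{Gas,AEG}.
\medskip

Theorem~\ref{thm:A} comes from a statement that involves no group action. We call a finite
surjective morphism $\pi\colon Y\to X$ \emph{crepant} if the $\cO_Y$-module
$\omega_{Y/X}=\cHom(\pi_*\cO_Y,\cO_X)$ is isomorphic to $\cO_Y$, and a \emph{crepant cover}
if moreover $H^0(Y,\cO_Y)=H^0(X,\cO_X)$.

\begin{thmintro}\label{thm:B}
In Setup~\ref{setup}, the geometric generic fiber $X_{\bar K}$ has a crepant cover that
dominates all the others. If $N(X)$ denotes its degree, then the degree of every crepant cover
of $X$ or of $X_K$ divides $N(X)$. If $K$ has characteristic $0$, then
$\pet(X_{\bar K}^{\reg})$ is finite of order $N(X)$.
\end{thmintro}

The proof has three parts. In \S\ref{sec:slopes}, we define slopes on a proper variety, and
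we bound the crepant covers when the tangent sheaf has positive minimal slope.
In \S\ref{sec:p}, we reach this situation in characteristic $p$ through a sequence of
inseparable covers, following \cite{JLRa}. The new point is that the sequence terminates
for every proper splinter. If it did not, there would be a rational fibration
$X\dashrightarrow W$ and a compatible family of regular top forms on the finite covers
of $W$, contrary to a theorem of Bhatt. In \S\ref{sec:0}, we prove the positivity of the
tangent sheaf in mixed characteristic. There we restrict splittings to a curve that is
generically finite over the base of a fibration, with bounded $p$-adic denominators.
\medskip

Theorem~\ref{thm:B} also gives the following extension of \cite[Thm.~C]{Via}.

\begin{thmintro}[Towers of quasi-torsor covers]\label{thm:C}
In Setup~\ref{setup}, let
\[
X=Y_0\xleftarrow{\ f_0\ }Y_1\xleftarrow{\ f_1\ }Y_2\xleftarrow{\ f_2\ }\cdots
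\]
be finite surjective morphisms. Assume that each $Y_i$ is $S_2$, that its irreducible
components dominate $X$, and that $H^0(Y_i,\cO_{Y_i})=R$. Assume that $f_i$ is, over a big
open of $Y_i$, a torsor under a finite locally free $R$-group scheme. Then $\deg(Y_n\to X)$
divides $N(X)$ for all $n$. In particular, at most $\log_2N(X)$ of the $f_i$ fail to be
isomorphisms.
\end{thmintro}

The bound is independent of the tower, as was expected in \cite[\S1]{Via}. (Under the
mixed characteristic hypotheses made there, $X_{\bar K}$ is log Fano, so this independence
could also be deduced from \cite{Xu}.) The assumption on $R$ is necessary, since an elliptic
curve over $\bbQ$ is a splinter. The assumption on global functions is necessary too, by the
example in \cite[\S7.3]{Via}.

Two things are not achieved here. We give no effective bound on $N(X)$ in general. We also
treat quasi-\'etale covers that enlarge $R$ only when $R$ is a discrete valuation ring
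(Corollary~\ref{cor:etale}). Over a general local base, that question contains the finiteness
of the local fundamental group of a splinter.

\begin{conventions}
For an integral scheme $S$ and a finite reduced algebra $L$ over its function field, $S_L$
is the normalization of $S$ in $L$, and $S^+$ is the normalization in an algebraic closure.
A subscript that is a base ring denotes base change. We often omit direct images along
integral morphisms. The absolute Frobenius is $\Fr$. Results proved over $\mathbb C$ are
applied over other algebraically closed fields of characteristic $0$ by the Lefschetz principle.
\end{conventions}

\section{Preliminaries}

\subsection{Splinters and crepant covers}\label{sec:splinters}
Splinters are normal. The splinter property passes to dense opens \cite[Lem.~4.1]{KV},
hence, by spreading out, to localizations of the base ring. Crepant morphisms are stable
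under composition and flat base change. For normal varieties, $\pi\colon Y\to X$ is crepant
exactly when $K_Y\sim\pi^*K_X$.

\begin{lemma}[{\cite[Lem.~5.3(b)]{KV}}]\label{lem:ascent}
Let $Y\to X$ be crepant, and assume that $H^0(Y,\cO_Y)$ is a field or is equal to
$H^0(X,\cO_X)$. If $X$ is a splinter, so is $Y$.
\end{lemma}

Thus a crepant cover of an integral splinter is an integral splinter. In Setup~\ref{setup},
$X$ and $R$ are normal and integral. The lemma shows that $X_{K'}$ is a splinter for every
finite extension $K'/K$. Every finite cover of $X_{\bar K}$ is defined over some $K'$, so
$X_{\bar K}$ is a splinter. In particular it is a normal variety.

\subsection{Killing cohomology by finite covers}
Let $V$ be a field of characteristic $p$, or a discrete valuation ring of mixed
characteristic $(0,p)$. A \emph{$V$-variety} is an integral separated scheme, flat and of
finite type over $V$. It is excellent. We write $\omega_Y$ for its dualizing sheaf over $V$.

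\begin{theorem}[{Bhatt \cite[Thm.~1.5]{Bha12}, \cite[\S3]{Bha20}}]\label{thm:bhatt}
Let $g\colon Z\to Y$ be a proper surjective morphism of $V$-varieties. For all $n\ge1$,
the map $\cO_{Y^+}/p^n\to Rg_*(\cO_{Z^+}/p^n)$ is an isomorphism.
\end{theorem}

We use it through the following consequences. Part (ii) is due to
Blickle--Schwede--Tucker \cite{BST}, and (iii) is a variant of Bhatt's proof that splinters
are derived splinters.

\begin{lemma}\label{lem:kill}
Let $Y$ be a normal $V$-variety, and let $L$ range over the finite extensions of its
function field.
\begin{enumerate}
\item Let $Y$ be proper and $i>0$. A linear map from $H^i(Y,\cO_Y)$ to a finite $V$-module
that factors through every $H^i(Y_L,\cO_{Y_L})$ is zero.
\item Let $V$ be a field and let $\nu\colon Y'\to Y$ be proper and birational, with $Y'$
normal. For some $L$, the trace $\omega_{Y_L}\to\omega_Y$ has image in $\nu_*\omega_{Y'}$.
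\item Let $V$ be a discrete valuation ring, $Y$ proper, and $c\ge0$. If multiplication by
$p^c$ on $\cO_Y$ factors through every $\cO_Y\to\cO_{Y_L}$, then it factors through
$\cO_Y\to Rg_*\cO_Z$ for every $g$ as in Theorem~\ref{thm:bhatt}.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply the theorem to $Y\to\Spec V$. For each $n$ there is an $L$ such that
$H^i(Y,\cO_Y)$ maps into $p^nH^i(Y_L,\cO_{Y_L})$. Krull's intersection theorem gives the claim.

For (ii) and (iii), note that $Rg_*\cO_Z$ is bounded with coherent cohomology. The theorem
therefore gives, for each $n$, an $L$ such that $\cO_Y\to\cO_{Y_L}/p^n$ factors through
$Rg_*\cO_Z$. Taking $g=\nu$ and dualizing gives (ii). In (iii), let $Q$ be the cone of
$\cO_Y\to Rg_*\cO_Z$ and let $e\in\Hom(Q[-1],\cO_Y)$ be the boundary map. The map
$p^c\colon\cO_Y\to\cO_Y/p^n$ factors through $Rg_*\cO_Z$, so $p^ce$ is divisible by $p^n$.
This holds for all $n$ in a finite $V$-module, so $p^ce=0$.
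\end{proof}

\section{Slopes and crepant covers}\label{sec:slopes}

In this section, $X$ is a normal proper variety of dimension $d\ge1$ over an algebraically
closed field $k$ of any characteristic.

\subsection{A degree function}
Since $X$ need not carry an ample divisor, we first construct a substitute. Fix an alteration
$\rho\colon Z\to X$ with $Z$ smooth and projective. In characteristic $0$ we take $\rho$
birational. In characteristic $p$ we take it Galois in the sense of \cite[Thm.~7.3]{dJ}: a finite
group acts on $Z$ over $X$, and its field of invariants is purely inseparable over $k(X)$.
A divisor on $Z$ is \emph{exceptional} if its image has codimension at least $2$.

\begin{lemma}\label{lem:alpha}
There is a Galois-invariant linear form $\alpha$ on $N^1(Z)_\bbR$, with integer values on
divisors, such that:
\begin{enumerate}
\item $\alpha$ is zero on exceptional prime divisors and positive on all other prime divisors;
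\item every pseudo-effective class killed by $\alpha$ is a linear combination of exceptional
divisors.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be an effective ample divisor on $Z$. We first find an exceptional divisor
$\Theta\ge0$ with the following property (compare \cite[III.5]{Nak}): if $\phi\in k(Z)^*$,
$m\ge1$, and $\dv\phi+mA$ is effective away from the exceptional divisors, then
$\dv\phi+m(A+\Theta)\ge0$. Given an exceptional prime divisor $P$, choose an affine open
$X'\subseteq X$ meeting $\rho(P)$ and a nonzero $a\in\cO(X')$ with $\dv\rho^*a\ge A$ over $X'$.
Then $a^m\phi$ has no pole in codimension one on the normalization of $X'$ in $k(Z)$, so it is
regular on $\rho^{-1}(X')$. Hence we may take $\operatorname{ord}_P(a)$ as the coefficient of
$P$ in $\Theta$.

Let $\bar N$ be the quotient of $N^1(Z)_\bbR$ by the span of the exceptional divisors.
Consider the effective $\bbQ$-divisors $D$ that have no exceptional component and satisfy
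$D\cdot A^{d-1}=1$. The closure $\Sigma\subseteq\bar N$ of the set of their classes is compact
and convex. Suppose that $0\in\Sigma$, and let $\varepsilon>0$ be rational. Then
$\varepsilon A-D+\Theta'$ is ample for some such $D$ and some exceptional $\bbQ$-divisor
$\Theta'$. So $\dv\phi+m(\varepsilon A-D+\Theta')\ge0$ for some $\phi$ and some sufficiently
divisible $m$. By the choice of $\Theta$, this gives $\dv\phi+m\varepsilon(A+\Theta)\ge mD$.
Hence $\varepsilon(A+\Theta)\cdot A^{d-1}\ge1$, which is false for small $\varepsilon$.

Thus some rational linear form $\alpha$ on $\bar N$ is at least $1$ on $\Sigma$, and (i) holds.
A pseudo-effective class is a limit of classes $D_n+\Theta_n$, where $\Theta_n$ is exceptional
and $D_n\ge0$ has no exceptional component. If $\alpha$ kills it, then $D_n\cdot A^{d-1}\to0$,
so $D_n\to0$ in $N^1(Z)_\bbR$. This proves (ii). Both properties persist when we sum the
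Galois conjugates of $\alpha$ and clear denominators.
\end{proof}

For a Weil divisor $D$ on $X$, the pullback $\rho^*D$ is defined up to exceptional divisors,
and we set $\deg D=\alpha(\rho^*D)$. If $\pi\colon Y\to X$ is a finite surjective morphism from
a normal variety and $D$ is a divisor on $Y$, we set $\deg D=\deg(\pi_*D)/\deg\pi$. These
degrees are invariant under linear equivalence and pullback, and are positive on nonzero
effective divisors. On the normalization of $X$ in $k(Z)$ the degree is given by $\alpha$,
by Galois invariance.

For a coherent sheaf we set $\deg\cE=\deg c_1(\cE)$. In slope arguments we ignore subsets of
codimension $2$. The degrees of the subsheaves of a torsion-free sheaf form a discrete set
that is bounded above. So Harder--Narasimhan filtrations exist, with extreme slopes
$\mu_{\max}$ and $\mu_{\min}$. We write $T_X^{>0}$ for the largest step of the filtration of the
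tangent sheaf whose factors all have positive slope. It may be zero.

A sheaf is \emph{strongly semistable} if its pullbacks to all $Y$ as above are semistable.
Harder--Narasimhan filtrations descend along Galois covers. So this is the same as semistability
in characteristic $0$, and as semistability of all Frobenius pullbacks in characteristic $p$.
We use the \emph{tensor product theorem}: a tensor product of strongly semistable sheaves is
semistable. It can be checked on $Z$, for the nef curve class $\alpha$. There it is
\cite[Thm.~4.2]{GKP} in characteristic $0$, and the extension in \cite[\S5]{JLRb} of
\cite[Thm.~3.23]{RR} in characteristic $p$.

\subsection{Foliations and semistability on splinters}
A \emph{foliation} is a saturated subsheaf $\cF\subseteq T_X$ closed under brackets and, in
characteristic $p$, under $p$-th powers. Its normal sheaf is $\cN=T_X/\cF$.
In characteristic $p$, it gives a factorization $X\xrightarrow{\beta}X/\cF\to X^{(p)}$ of the
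relative Frobenius, where $X/\cF$ is normal and $\deg\beta=p^{\operatorname{rk}\cF}$. Where
$X$ is smooth and $\cF$ is a subbundle, $X/\cF$ is smooth and there is an exact sequence
\cite[Cor.~3.4]{Eke}
\begin{equation}\label{eq:eke}
0\to\cN\to\beta^*T_{X/\cF}\to\Fr^*\cF\to0 .
\end{equation}
The next lemma and its proof are taken from \cite[\S3]{JLRa}, where $X$ is projective.

\begin{lemma}\label{lem:ss}
Assume that $X$ is a splinter.
\begin{enumerate}
\item In characteristic $p$, every foliation has $\deg\cN\ge0$. If equality holds, then
$X/\cF\to X^{(p)}$ is a crepant cover and $(\det\cN)^{p-1}$ is trivial.
\item Semistable sheaves on $X$ are strongly semistable.
\item $T_X^{>0}$ is a foliation, and $\mu_{\max}(\Sym^i\cE)\le i\mu_{\max}(\cE)$ for every
nonzero torsion-free $\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The scheme $X^{(p)}$ is isomorphic to $X$, so it is a splinter. A splitting gives a nonzero
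section of the relative dualizing sheaf of $X/\cF\to X^{(p)}$. By \eqref{eq:eke}, the pullback of
this sheaf to $X$ is $(\det\cN)^{p-1}$. So the zero divisor of the section pulls back to an
effective divisor of degree $(p-1)\deg\cN$. Both claims follow.

(ii) We may assume that the characteristic is $p$, and we use induction on the rank. Suppose
that $\cE$ is semistable and that $\Fr^*\cE$ is not. Let $\cG$ be the maximal destabilizing
subsheaf of $\Fr^*\cE$. By Cartier descent, the canonical connection induces a nonzero map
$T_X\to\cHom(\cG,\Fr^*\cE/\cG)$. Its kernel is a foliation, because the curvature and the
$p$-curvature vanish. Its target has $\mu_{\max}<0$, by induction and the tensor product
theorem. This contradicts (i).

(iii) Let $\cF=T_X^{>0}$. By (ii) and the tensor product theorem, there is no nonzero map from
$\cF\otimes\cF$ or $\Fr^*\cF$ to $T_X/\cF$. So $\cF$ is a foliation. A tensor product of
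symmetric powers of semistable sheaves is semistable, being a quotient of a semistable sheaf of
the same slope. The Harder--Narasimhan filtration of $\cE$ filters $\Sym^i\cE$ by such products.
\end{proof}

\subsection{Bounding crepant covers}
The following estimate on principal parts is of the kind used in \cite{Ran,LZ} to bound volumes
of Fano varieties.

\begin{lemma}\label{lem:jets}
Let $U$ be a smooth big open of a normal variety that is finite and surjective over $X$. Let $D$ be a
divisor of positive degree on it, and let $\mu>0$. Let $\cE$ be a vector bundle of rank $s$ on $U$
with $\mu_{\max}(\Sym^i\cE)\le-i\mu$ for all $i$. Let $\mathcal P$ be a vector bundle filtered with
graded pieces $(\Sym^i\cE)(D)$, $0\le i\le m$. Then every globally generated subsheaf of
$\mathcal P$ has rank at most
\[
2\binom{\lfloor2\deg D/\mu\rfloor+s}{s}.
\]
\end{lemma}
\begin{proof}
Let $a_i\le\operatorname{rk}\Sym^i\cE$ be the ranks of the graded pieces of the subsheaf. Its
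degree is nonnegative, so $\sum a_i(\deg D-i\mu)\ge0$. Hence the indices $i\le2\deg D/\mu$
account for at least half of $\sum a_i$.
\end{proof}

Fix an effective Weil divisor $H$ on $X$ with affine complement, large enough that
$H^0(X,\cO_X(H))$ generates the field $k(X)$.

\begin{proposition}\label{prop:crepant}
Assume that $X$ is a splinter.
\begin{enumerate}
\item If $Y_1$ and $Y_2$ are crepant covers of $X$, then the normalization of $X$ in a
compositum of $k(Y_1)$ and $k(Y_2)$ is a crepant cover of $Y_1$, hence of $X$.
\item If $\mu=\mu_{\min}(T_X)$ is positive, then every crepant cover of $X$ is \'etale in
codimension one and has degree at most $2(2\deg H/\mu)^d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\pi\colon Y\to X$ be a crepant cover. Then $\pi_*\cO_Y$ is self-dual, so it has degree $0$.
A nonzero semistable subsheaf $\cE$ of it gives a nonzero map $\pi^*\cE\to\cO_Y$, so
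$\deg\cE\le0$ by Lemma~\ref{lem:ss}(ii). Thus $\pi_*\cO_Y$ is strongly semistable of degree $0$.

(i) Let $q\colon Y\to Y_1$ be the normalization in question. The pullback of $\cO_{Y_2}$ to $Y_1$
maps generically onto $q_*\cO_Y$, so $\deg q_*\cO_Y\ge0$. Since $Y_1$ is a splinter,
$\omega_{Y/Y_1}$ has a nonzero section. It gives an injection $q_*\cO_Y\to(q_*\cO_Y)^\vee$ whose
cokernel is torsion of degree at most $0$. This injection is therefore an isomorphism in
codimension one, hence everywhere by reflexivity.

(ii) The ideal of the diagonal is a direct summand of $\pi^*\pi_*\cO_Y$ and surjects onto
$\Omega_{Y/X}$. So $\deg\Omega_{Y/X}\ge0$. In the exact sequence
\[
0\to\mathcal K\to\pi^*\Omega_X\to\Omega_Y\to\Omega_{Y/X}\to0,
\]
the middle terms have the same degree, so $\deg\mathcal K\ge0$. As
$\mu_{\max}(\pi^*\Omega_X)=-\mu<0$, we get $\mathcal K=0$ on a big open. Comparing degrees again,
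we see that $\pi$ is \'etale in codimension one. In particular
$\mu_{\max}(\Sym^i\Omega_Y)\le-i\mu$.

For some $j_0$, the space $H^0(Y,\cO_Y(j_0\pi^*H))$ contains a basis of $k(Y)$ over $k(X)$.
For given $j\ge j_0$ and large $m$, the sheaf $H^0(Y,\cO_Y(j\pi^*H))\otimes\cO_Y$ embeds, on
$Y^{\reg}$, in the bundle of principal parts of order $m$ of $\cO_Y(j\pi^*H)$.
Lemma~\ref{lem:jets} gives
\[
\deg\pi\cdot\binom{j-j_0+d}{d}\le h^0(Y,\cO_Y(j\pi^*H))\le2\binom{\lfloor2j\deg H/\mu\rfloor+d}{d}.
\]
Let $j$ tend to infinity.
\end{proof}

\section{The tangent sheaf in positive characteristic}\label{sec:p}

\subsection{Statement}
Let $X$ be a proper variety of dimension $d\ge1$ over an algebraically closed field $k$ of
characteristic $p$, and assume that $X$ is a splinter. Set $X_0=X$ and
\[
\cF_n=T_{X_n}^{>0},\qquad\cN_n=T_{X_n}/\cF_n,\qquad\beta_n\colon X_n\to X_{n+1}=X_n/\cF_n .
\]
Degrees on all the $X_n$ are defined by the same pair $(Z,\alpha)$. If $X_n$ is a splinter, then
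Lemma~\ref{lem:ss} shows that $\cF_n$ is a foliation, that $\cN_n$ is zero or semistable of
degree $0$, that $(\det\cN_n)^{p-1}$ is trivial, and that $X_{n+1}\to X_n^{(p)}$ is a crepant
cover. Then $X_{n+1}$ is a splinter too, so all of this holds for every $n$.

\begin{theorem}\label{thm:p}
We have $\mu_{\min}(T_{X_n})>0$ for all large $n$.
\end{theorem}

For projective globally $F$-regular $X$, the corresponding statement is proved with the
$F$-signature in \cite[Prop.~4.6]{JLRa}.

\subsection{Proof of Theorem~\ref{thm:p}}
The cokernel of $\cN_n\to\beta_n^*\cN_{n+1}$ has degree at most $0$. By \eqref{eq:eke} it is a
quotient of $\Fr^*\cF_n$, whose slopes are positive. So it vanishes in codimension one, and
the ranks of the $\cN_n$ do not increase. Suppose that the theorem fails. After replacing $X$ by
some $X_n$, we may assume that all $\cN_n$ have the same rank $r\ge1$. Set
\[
s=d-r,\qquad F_n=k(X_n),\qquad F=F_0,\qquad E=\bigcap_nF_n .
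\]

\emph{Step 1: formal coordinates.}
Let $U\subseteq X$ be a smooth big open on which $\cF_0$ is a subbundle, and let $U_n$ be its
image in $X_n$. Suppose that $U_n$ is smooth and that $\cF_n$ is a subbundle on it. Then
$U_{n+1}$ is smooth and $U_n\to U_{n+1}$ is faithfully flat. The map
$\cN_n\oplus\beta_n^*\cF_{n+1}\to\beta_n^*T_{U_{n+1}}$ of reflexive sheaves on $U_n$ is an
isomorphism in codimension one, hence an isomorphism. So $\cF_{n+1}$ is a subbundle on $U_{n+1}$,
and $\cN_n\cong\beta_n^*\cN_{n+1}$ on $U_n$. By induction, for $n\ge1$ the differential of
$U\to U_n$ has rank $r$ at every point, with kernel $\cF_0$.

Let $x\in U$ be a closed point, and let $\widehat\cO_n$ be the completed local ring of $X_n$ at
its image. The maximal ideals of the $\widehat\cO_n$, $n\ge1$, form a decreasing sequence of closed
subspaces of $\widehat\cO_0$. They have the same $r$-dimensional image in the cotangent space at $x$.
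By linear compactness, their intersection also has this image. So there are formal coordinates
$u_1,\dots,u_s,y_1,\dots,y_r$ at $x$ with $y_i\in\bigcap_n\widehat\cO_n$. Put $B=k[[y_1,\dots,y_r]]$.
Then
\begin{equation}\label{eq:coord}
\widehat\cO_n=B[[u_1^{p^n},\dots,u_s^{p^n}]],
\end{equation}
because the left side contains the right side, both are normal, and $\widehat\cO_0$ has rank $p^{ns}$
over both. It follows that $E\cap\cO_{X,x}\subseteq B$.

\emph{Step 2: $F/E$ is separable of transcendence degree $s$.}
This is a version of the algebraicity criterion of Bost \cite{Bos} and Bogomolov--McQuillan
\cite{BM}. We start with a remark.
\begin{itemize}
\item[$(*)$] If $a_1,\dots,a_l\in F$ are linearly independent over $E$, then they are linearly
independent over $F_n$ for large $n$.
\end{itemize}
Indeed, the $F$-spans of the spaces of $F_n$-linear relations form a decreasing sequence of
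subspaces of $F^l$. The reduced echelon basis of its stable value consists of relations with
coefficients in every $F_n$.

Let $a_1,\dots,a_l\in H^0(X,\cO_X(jH))$ be independent over $E$, hence over some $F_{n_0}$.
The elements $1\otimes a_i$ of $F\otimes_{F_{n_0}}F$ are independent over $F$, and the $(m+1)$-st
power of the diagonal ideal of this ring is zero for some $m$. So, for every $n\ge n_0$, the $a_i$
generate a subsheaf of rank $l$ in the sheaf of principal parts of order $m$ of $\cO_U(jH)$
relative to $U_n$. For $p^n>m$, this sheaf has graded pieces $(\Sym^i\cF_0^\vee)(jH)$ by
\eqref{eq:coord}. Lemma~\ref{lem:jets} gives $l=O(j^s)$. Taking for the $a_i$ the monomials in a
transcendence basis of $F/E$ contained in $H^0(X,\cO_X(H))$, we find that $F/E$ has transcendence
degree at most $s$.

By Step 1, the derivations of $F$ over $F_{n+1}$ are the rational sections of $\cF_0$, so
$F^pF_{n+1}=F_1$. Moreover $[F_1:F^p]=p^r=[F_{n+1}:F_n^p]$. Thus $F^p$ and $F_{n+1}$ are linearly
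disjoint over $F_n^p$. With $(*)$, this shows that $F^p$ and $E$ are linearly disjoint over $E^p$.
So $F/E$ is separable. Its transcendence degree is then $\dim_F\operatorname{Der}_E(F)\ge s$.

By flattening \cite{RG}, there is a normal projective variety $W$ with function field $E$ such that
the closure $\Gamma\subseteq X\times W$ of the graph of $X\dashrightarrow W$ has all its fibers over
$W$ of pure dimension $s$. We shrink the big open $U$ so that this rational map is a morphism
$f\colon U\to W$. Then $\cO_{W,f(x)}\subseteq B$ for every closed point $x\in U$.

\emph{Step 3: a splitting defined on the base.}
Let $L/E$ be finite. The field $\Frac\widehat\cO_0$ is separable over $E$, so $\Frac B\otimes_EL$ is
reduced. Let $B_L$ be the normalization of $B$ in it. By \eqref{eq:coord}, the ring
$B_L\otimes_B\widehat\cO_n$ is normal. Since normalization commutes with completion, it follows that,
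over $U$, the cover $X_{F\otimes_EL}\to X$ is the base change of $(X_n)_{F_n\otimes_EL}\to X_n$.

The splittings of $\cO_X\to\cO_{X_{F\otimes_EL}}$ form a finite-dimensional affine space over $k$, and
each is determined by an $E$-linear map $L\to F$. Since $X_n$ is a splinter, the preceding paragraph
and reflexivity show that some splitting maps $L$ into $F_n$. As $n$ grows, these splittings form a
decreasing sequence of nonempty affine subspaces. So the affine space of splittings that map $L$ into
$E$ is nonempty. A cofiltered limit of nonempty finite-dimensional affine spaces is nonempty. We
obtain an $E$-linear map $\sigma\colon\bar E\to E$ with $\sigma(1)=1$ such that
\begin{equation}\label{eq:basic}
(1\otimes\sigma)(B_L)\subseteq\widehat\cO_0\cap\Frac B=B
\end{equation}
for all closed points $x\in U$ and all finite subextensions $L\subseteq\bar E$.

\emph{Step 4: a compatible family of forms.}
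Let $0\ne\omega_0\in\Omega^r_{E/k}$. It is a nonzero rational section of every $\det\cN_n^\vee$. The
trivial sheaf $(\det\cN_n^\vee)^{p-1}$ has a generator $c_n\omega_0^{p-1}$ with $c_n\in F_n$. Its
pullback generates $(\det\cN_0^\vee)^{p-1}$, so $c_n/c_0\in k^*$. Hence $c_0\in E$. Choose
$\lambda\in\bar E$ with $\lambda^{p-1}=c_0$.

For $L\subseteq\bar E$ finite over $E$, the trace map of Grothendieck duality identifies
$\Omega^r_{L/k}$ with $\Hom_E(L,\Omega^r_{E/k})$. Define $\theta_L\in\Omega^r_{L/k}$ by
\[
\Tr_{L/E}(a\theta_L)=\sigma(\lambda a)\,\omega_0\qquad(a\in L).
\]
Then $\Tr_{L'/L}\theta_{L'}=\theta_L$ for $L\subseteq L'$, and $\theta_L\ne0$ if $\lambda\in L$.

Let $T$ be a normal variety whose function field is a finite extension of $E$. Call $T$ \emph{good}
if $\theta_L\in H^0(T_L,\omega_{T_L})$ for every $L$ and every $E$-embedding $k(T)\to L$. By
taking traces, it is enough to check this for large $L$. The condition is local on $T$ and can be
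checked on a big open. We need three facts.

(a) \emph{If $T$ is good and $T'\to T$ is a dominant generically finite morphism of normal varieties,
then $T'$ is good.} A prime divisor of $T'_L$ appears on some normal variety that is proper and
birational over $T_L$. The form $\theta_L$ is the trace of a section of $\omega_{T_{L'}}$ for every
$L'\supseteq L$. By Lemma~\ref{lem:kill}(ii), it has no pole along that divisor.

(b) \emph{If $T$ is good and $T\to W$ is a quasi-finite morphism, then its image is a good open subset
of $W$.} By going-down, the image is open and each of its prime divisors is dominated by a prime
divisor of $T$. The extensions to $\bar E$ of a valuation of $E$ are all conjugate. So, if $L$ contains
all conjugates of $k(T)$, every prime divisor of $W_L$ over the image is a prime divisor of $T_L$ for
some embedding $k(T)\to L$.

(c) \emph{A smooth locally closed subvariety $T\subseteq U$ of dimension $r$ that is everywhere
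transversal to $\cF_0$ is quasi-finite over $W$ and good.} At a closed point $x\in T$, the map
$B\to\widehat\cO_{T,x}$ is an isomorphism. Since the fibers of $f$ have dimension $s$, the ring
$B/\mathfrak m_{f(x)}B$ is Artinian. So $T\to W$ is quasi-finite. Also $M=k(T)\subseteq\Frac B$ is
separable over $E$. Let $L$ contain $\lambda$ and all conjugates of $M$. Write
$\omega_0=b\,dy_1\wedge\dots\wedge dy_r$ with $b\in\Frac B$. Then $(\lambda b)^{p-1}$ is a unit of $B$,
so $\lambda b\in B_L$. By \eqref{eq:basic}, the map
\[
M\otimes_EL\to\Omega^r_{M/k},\qquad a\mapsto(1\otimes\sigma)(\lambda a)\,\omega_0,
\]
sends the normalization of $\cO_T$ into $\omega_T$. The algebra $M\otimes_EL$ is a product of copies
of $L$, indexed by the embeddings $\iota\colon M\to L$. The trace commutes with \'etale base change,
so on the factor $\iota$ the map is $a\mapsto\Tr_{L/\iota(M)}(a\theta_L)$. As
$\omega_{T_L}=\cHom(\cO_{T_L},\omega_T)$, this proves (c).

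\emph{Step 5: conclusion.}
Every closed point of $U$ lies on a transversal as in (c). By (b), $f(U)$ is a good open subset of $W$.

Let $w\in W$ be any closed point. Choose an affine open $X'\subseteq X$ that meets the fiber
$\Gamma_w\subseteq X$, and embed it in an affine space. Let $T\subseteq X'$ be cut out by $s$ general
hyperplanes, and let $\widetilde T$ be its preimage in $\Gamma$, both with the reduced structure.
By Bertini's theorem they are irreducible of dimension $r$, the map $\widetilde T\to T$ is birational,
and $T\cap U$ is big in $T$. The set $T\cap\Gamma_w$ is finite and nonempty. So $\widetilde T\to W$ is
dominant, and it is quasi-finite at some point over $w$.

A big open of the normalization of $T$ maps to $f(U)$. By (a), this normalization is good. By (a)
again, so is the normalization of $\widetilde T$. By (b), a neighborhood of $w$ is good.

Hence $W$ is good. Take $L$ containing $\lambda$. By duality, $\theta_L$ is a nonzero linear form on
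$H^r(W_L,\cO_{W_L})$ that factors through $H^r(W_{L'},\cO_{W_{L'}})$ for all $L'\supseteq L$. Since
$r\ge1$, this contradicts Lemma~\ref{lem:kill}(i).\qed

\section{The tangent sheaf in mixed characteristic}\label{sec:0}

In this section we are in Setup~\ref{setup}, where $R=V$ is a discrete valuation ring of mixed
characteristic $(0,p)$ and $d=\dim X_K\ge1$. We write $F$ for the function field of $X$.

\subsection{Forms on quasi-\'etale covers}

\begin{lemma}\label{lem:forms}
Let $Y\to X_{\bar K}$ be a finite surjective morphism from a normal variety, \'etale in codimension
one. Then $Y$ has rational singularities, and $H^i(Y,\cO_Y)=0=H^0(Y^{\reg},\Omega^i_Y)$ for all $i>0$.
\end{lemma}
\begin{proof}
Descend $Y$ to a cover $Y_0\to X_{K'}$, where $K'/K$ is finite. Let $\mathcal Y$ be the normalization
of $X$ in the function field of $Y_0$. Then $V'=H^0(\mathcal Y,\cO_{\mathcal Y})$ is the normalization of
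$V$ in $K'$. The field trace $\Tr$ generates $\omega_{\mathcal Y/X}$ after inverting $p$. So
$\omega_{\mathcal Y/X}\subseteq p^{-c}\cO_{\mathcal Y}\cdot\Tr$ for some $c\ge0$.

A splitting of $\cO_X\to\cO_{\mathcal Y_L}$ gives, by adjunction, an $\cO_{\mathcal Y}$-linear map
$\cO_{\mathcal Y_L}\to p^{-c}\cO_{\mathcal Y}$. It sends $1$ to an element $\lambda\in K'$ with
$\Tr\lambda=1$. Such a $\lambda$ is not in the Jacobson radical of $V'$, so
$\lambda^{-1}\in V'_{\mathfrak n}$ for some maximal ideal $\mathfrak n$. Thus, over $V'_{\mathfrak n}$,
multiplication by $p^c$ on $\cO_{\mathcal Y}$ factors through $\cO_{\mathcal Y_L}$. The fields $L$ form a
directed system and $V'$ is semilocal, so one $\mathfrak n$ works for all $L$.

We apply Lemma~\ref{lem:kill} over $V'_{\mathfrak n}$ and invert $p$. Part (i) gives $H^i(Y,\cO_Y)=0$.
Part (iii) shows that $\cO_Y\to Rg_*\cO_{\widetilde Y}$ splits for a resolution
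$g\colon\widetilde Y\to Y$, which we choose with $\widetilde Y$ projective. By Kov\'acs's criterion
\cite{Kov}, $Y$ has rational singularities. So $H^i(\widetilde Y,\cO_{\widetilde Y})=0$, and
$H^0(\widetilde Y,\Omega^i_{\widetilde Y})=0$ by Hodge symmetry. Finally, on a variety with rational
singularities every form on the regular locus extends to a resolution \cite[Cor.~1.8]{KS}.
\end{proof}

\subsection{Conormal sheaves of fibrations}
Let $E$ be a field with $K\subseteq E\subseteq F$, algebraically closed in $F$, and of transcendence
degree $r\ge1$ over $K$. For a resolution $\rho\colon Z\to X_K$ with $Z$ projective, let
$\cM_Z\subseteq\Omega^r_Z$ be the saturated invertible subsheaf that is generically spanned by
$\Omega^r_{E/K}$.

\begin{proposition}\label{prop:psef}
There is a $\rho$-exceptional divisor $G$ such that $G-c_1(\cM_Z)$ is pseudo-effective.
\end{proposition}
\begin{proof}
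The conclusion is preserved by birational pushforward, so we may blow up $Z$. We thus assume that $Z$
has a morphism to a projective model of $E$, and that $\rho^*\omega_{X_K}$ modulo torsion is invertible.
This sheaf is then $\omega_Z(-G)$ with $G$ exceptional. Suppose that $G-c_1(\cM_Z)$ is not
pseudo-effective.

\emph{Step 1: a curve.}
By \cite[Thm.~2.2]{BDPP}, $\cM_Z(-G)$ has positive degree on the general complete intersection of some
$d-1$ very ample divisors on a modification of $Z_{\bar K}$. These curves cover $Z_{\bar K}$ and are not
contracted in the model of $E$. So the total space of a suitable $(r-1)$-dimensional subfamily through a
general point is dominant and generically finite over that model. We descend this subfamily to a finite
extension of $K$ and take its generic member. This gives a smooth connected projective curve $C$ over
$\Lambda=K(t_1,\dots,t_{r-1})$ and a $K$-morphism $g\colon C\to Z$ with the following properties.
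\begin{itemize}
\item $\rho$ is an isomorphism near the image $\xi$ of the generic point of $C$.
\item $E\subseteq\cO_{Z,\xi}$, and the function field $M$ of $C$ is finite over $E$.
\item $g^*\cM_Z(-G)$ has positive degree.
\end{itemize}
After replacing $C$ by a finite cover, we may assume that $g^*\cM_Z(-G)$ has a nonzero section $\theta$.
The generic stalk of this sheaf is $M\otimes_E\Omega^r_{E/K}=\Omega^r_{M/K}$. We identify it with
$\Omega^1_{M/\Lambda}$ using $dt_1\wedge\dots\wedge dt_{r-1}$, and regard $\theta$ as a rational form on $C$.

Let $O\subseteq\Lambda$ be the discrete valuation ring obtained by localizing $V[t_1,\dots,t_{r-1}]$ at the
ideal generated by a uniformizer of $V$. Let $\cC$ be a normal projective $O$-variety with generic fiber $C$.
By flattening \cite{RG}, there is a normal projective $V$-variety $W$ with function field $E$ such that every
codimension one point of $\cC$ maps to a codimension one point of $W$. Extend $\rho$ to a proper birational
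morphism $\mathcal Z\to X$. Let $\Gamma$ be the normalization of the closure of the graph of
$\mathcal Z\dashrightarrow W$. The map $\Gamma\to X$ is an isomorphism near $\xi$, and $g$ extends to a map to
$\Gamma$ at every codimension one point of $\cC$.

\emph{Step 2: restricting a splitting.}
Let $L/E$ be a finite Galois extension containing $M$, and set
\[
W'=W_L,\qquad\Gamma'=\Gamma_{F\otimes_EL},\qquad\cC'=\cC_{M\otimes_EL}.
\]
By Abhyankar's lemma, for all large $L$ the fibers of $\Gamma'_K\to W'_K$ over codimension one points are
generically reduced. We consider only such $L$.

Let $\nu\colon\Gamma'\to X$ be the natural alteration. By Lemma~\ref{lem:kill}(iii), the map
$\cO_X\to R\nu_*\cO_{\Gamma'}$ has a retraction. At the generic point it is $\sigma=\Tr(h\cdot-)$, where
$h\in F\otimes_EL$ has trace $1$. Compose the retraction with a local section $\eta\colon\cO_X\to\omega_X$
and apply Grothendieck duality. This shows that
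\begin{equation}\label{eq:h}
h\eta\ \text{ is a section of }\omega_{\Gamma'}\text{ for every local section }\eta\text{ of }\omega_X .
\end{equation}
In particular $h\in\cO_{Z,\xi}\otimes_EL$. Let $\bar h\in M\otimes_EL$ be its image, and let
\[
\tau=\Tr(\bar h\cdot-)\colon M\otimes_EL\to M .
\]
Then $\tau(1)=1$, and on $L$ the map $\tau$ is $\sigma$ followed by $\cO_{Z,\xi}\to M$.

\emph{Step 3: $\bar h\theta$ is a regular form on the generic fiber $C'$ of $\cC'$.}
The device of wedging with exact forms is also used in \cite{KS}. Let $c'\in C'$ be a closed point, with
images $z'\in\Gamma'_K$, $z\in Z$ and $w'\in W'_K$. The point $w'$ has codimension one. Since $M\otimes_EL$ is a
product of copies of $L$, we have $\cO_{C',c'}=\cO_{W',w'}$. Let $\omega$ generate $\cM_Z(-G)$ at $z$, and let
$\omega'$ generate $\Omega^r_{W'_K}$ at $w'$. Write $h\omega=b\,\omega'$ with $b\in F\otimes_EL$. It suffices to
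show that $b\in\cO_{\Gamma',z'}$, for then $\bar h\,g^*\omega$, and hence $\bar h\theta$, is regular at $c'$.

Let $D$ be a prime divisor of $\Gamma'_K$ through $z'$. It lies over $w'$ or over the generic point of $W'$.
At the generic point of $D$, the map $\Gamma'_K\to W'_K$ is smooth and the finite map
$\Gamma'_K\to Z\times W'_K$ is unramified. Over the generic point of $W'$, this holds because the fiber is the
base change to $L$ of the smooth generic fiber of $Z$ over $E$. Over $w'$, it holds because the fiber is
generically reduced and the characteristic is $0$. So there are $a_1,\dots,a_{d-r}\in\cO_{Z,z}$ such that,
with $\delta=da_1\wedge\dots\wedge da_{d-r}$, the form $\omega'\wedge\delta$ generates $\omega_{\Gamma'}$ at the
generic point of $D$. The form $\omega\wedge\delta$ is a local section of $\omega_Z(-G)$, and this sheaf is
generated by local sections of $\omega_X$. By \eqref{eq:h}, the form
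$h\,\omega\wedge\delta=b\,\omega'\wedge\delta$ is regular along $D$. So $b$ has no pole along $D$. As
$\Gamma'$ is normal, $b\in\cO_{\Gamma',z'}$.

\emph{Step 4: a bound on the special fiber.}
Let $\gamma$ be a generic point of the special fiber of $\cC$. We claim that $\tau$ maps the normalization
of $\cO_{\cC,\gamma}$ in $M\otimes_EL$ into $p^{-c}\cO_{\cC,\gamma}$, with $c$ independent of $L$.

Let $B$ be the local ring of $W$ at the image of $\gamma$. It is a discrete valuation ring. Let $S$, $B'$ and
$S'$ be its normalizations in $M$, $L$ and $M\otimes_EL$. Let $(e_i)$ be a $B$-basis of $S$, and let $(e_i^*)$ be
the dual basis of $M$ for the trace form. Every $a\in S'$ is equal to $\sum_ie_i^*\otimes\Tr(ae_i)$, where the
trace is taken to $L$ and $\Tr(ae_i)\in B'$. The ring $\cO_{\cC,\gamma}$ is a localization of $S$, and the $e_i^*$
do not depend on $L$. So it is enough to bound $\tau(B')$.

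Taking the trace of \eqref{eq:h} to $\Gamma$ shows that $\sigma$ maps $\cO_{\Gamma'}$ into the coherent
fractional ideal $\cI=(\omega_\Gamma:\omega_X\cdot\cO_\Gamma)$. This ideal does not depend on $L$ and is trivial
at $\xi$. The ring $B'$ is integral over $\cO_{\Gamma,g(\gamma)}$, so
$\sigma(B')\subseteq\cI_{g(\gamma)}\subseteq\cO_{Z,\xi}$. The image of $\cI_{g(\gamma)}$ in $M$ generates a
finite $\cO_{\cC,\gamma}$-module. This proves the claim.

\emph{Step 5: conclusion.}
Multiply $\theta$ by a large power of $p$ that is independent of $L$. By Steps 3 and 4, the map
$a\mapsto\tau(a)\theta$ then sends $\cO_{\cC'}$ into the dualizing sheaf $\omega_{\cC/O}$ in codimension one,
hence everywhere. It sends $1$ to $\theta$. By Serre duality, $\theta$ defines a nonzero linear form
$H^1(\cC,\cO_\cC)\to O$, and this form factors through $H^1(\cC',\cO_{\cC'})$. The normalization of $\cC$ in any
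finite extension of $M$ is dominated by $\cC'$ for large $L$. This contradicts Lemma~\ref{lem:kill}(i) over $O$.
\end{proof}

\subsection{Positivity}
Fix a resolution $Z\to X_K$ with $Z$ projective, and choose $\alpha$ on $Z_{\bar K}$ as in
Lemma~\ref{lem:alpha}. By summing its conjugates, we make it invariant under $\operatorname{Gal}(\bar K/K)$.

\begin{theorem}\label{thm:0}
We have $\mu_{\min}(T_{X_{\bar K}})>0$.
\end{theorem}
\begin{proof}
Suppose that the foliation $\cF=T_{X_{\bar K}}^{>0}$ has a normal sheaf $\cN$ of rank $r\ge1$. By Galois
invariance, $\cF$ is defined over $K$. On a projective manifold, a foliation of positive minimal slope with
respect to a movable class has algebraic leaves \cite[Thm.~1.1]{CP}. So the field $E\subseteq F$ of functions
killed by $\cF$ has transcendence degree $r$ over $K$. (If $\cF=0$, then $E=F$.) It is algebraically closed
in $F$, and $\cM_Z$ agrees with $\det\cN^\vee$ over a big open of $X_{\bar K}$.

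By Proposition~\ref{prop:psef}, $G-c_1(\cM_Z)$ is pseudo-effective. Its value under $\alpha$ is $\deg\cN\le0$.
By Lemma~\ref{lem:alpha}, $c_1(\cM_Z)$ is therefore numerically equivalent to an exceptional $\bbQ$-divisor.
Lemma~\ref{lem:forms} gives $H^1(Z,\cO_Z)=0$, so $\det\cN^\vee$ is torsion in the class group of $X_{\bar K}$.
The associated cyclic cover is \'etale in codimension one and has a nonzero $r$-form on its regular locus.
This contradicts Lemma~\ref{lem:forms}.
\end{proof}

\section{Quasi-torsor cover towers over proper splinters}\label{sec:towers}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \S\ref{sec:splinters}, $X_{\bar K}$ is a proper variety and a splinter. If it is a point, then $N(X)=1$.
Otherwise we first show that its crepant covers have bounded degree.

Suppose that $K$ has characteristic $0$. Some prime $p$ is not a unit in the normal domain $R$. Localizing at
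a minimal prime over $p$ puts us in the situation of \S\ref{sec:0}. By Theorem~\ref{thm:0} and
Proposition~\ref{prop:crepant}(ii), the crepant covers of $X_{\bar K}$ have bounded degree and are \'etale in
codimension one. By purity, they correspond to the connected finite \'etale covers of $X_{\bar K}^{\reg}$.

Suppose that $K$ has characteristic $p$. Apply Theorem~\ref{thm:p} to $X_{\bar K}$, and take $n$ with
$\mu_{\min}(T_{X_n})>0$. Composing Frobenius twists of the maps $X_{i+1}\to X_i^{(p)}$ gives a crepant cover
$X_n\to X_{\bar K}^{(p^n)}$. The crepant covers of $X_n$ have bounded degree by
Proposition~\ref{prop:crepant}(ii). By Proposition~\ref{prop:crepant}(i), so do those of $X_{\bar K}^{(p^n)}$,
and this scheme is isomorphic to $X_{\bar K}$.

In both cases, Proposition~\ref{prop:crepant}(i) shows that a crepant cover of maximal degree dominates all
the others. A crepant cover of $X$ or of $X_K$ gives one of $X_{\bar K}$ of the same degree, and this degree
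divides $N(X)$.
\end{proof}

In the terminology of \cite{Via}, a \emph{quasi-torsor cover} of a normal integral scheme $Y$ under $G$ is a
finite surjective $\pi\colon Y'\to Y$ that is a $G$-torsor over a big open and has $\pi_*\cO_{Y'}$ reflexive.
The last condition means that $Y'$ is $S_2$ and that its components dominate $Y$. We use two results from
that paper.
\begin{itemize}
\item[(V1)] Let $Y$ be an integral splinter that surjects onto $\Spec R$, and let $Y'\to Y$ be a quasi-torsor
cover under a finite locally free $R$-group scheme $G$. If $H^0(Y',\cO_{Y'})=H^0(Y,\cO_Y)$, then $Y'$ is a
splinter and $G$ is linearly reductive \cite[Thm.~B]{Via}.
\item[(V2)] A quasi-torsor cover under a finite group scheme over a field is crepant \cite[\S4.2]{Via}.
This goes back to Carvajal-Rojas \cite{CR}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By induction and (V1), each $Y_i$ is an integral splinter and each $f_i$ is a quasi-torsor cover. By (V2),
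$Y_{n,K}\to X_K$ is a crepant cover. Its degree $\prod_{i<n}\deg f_i$ divides $N(X)$ by Theorem~\ref{thm:B}.
A step of degree one is an isomorphism, since $Y_i$ is normal.
\end{proof}

\section{The Nori fundamental group scheme}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The variety $X_K$ is proper and geometrically integral, and $U_K$ is big in it. So $U_K$ has a profinite Nori
fundamental group scheme $\Pi$ at $x$, which classifies pointed torsors under finite $K$-group schemes.
The torsor attached to a finite quotient of $\Pi$ has ring of global functions $K$. See \cite[\S8]{Via}; in
characteristic $0$ this is the theory of the \'etale fundamental group.

Call a pointed torsor $P\to U$ under a finite flat $R$-group scheme $G$ \emph{minimal} if $\Pi\to G_K$ is
faithfully flat. Extend such a $P$ to the quasi-torsor cover $Y=\Spec_Xj_*\cO_P$, where $j\colon U\to X$ is the
inclusion. The ring $H^0(Y,\cO_Y)$ is finite and torsion-free over $R$ with generic fiber $K$, so it equals $R$.
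By (V1), $P$ is normal and integral and $G$ is linearly reductive. By Theorem~\ref{thm:C}, the order of $G$
divides $N(X)$.

Every pointed $G$-torsor $P$ has a reduction to a minimal one. Indeed, let $G'\subseteq G$ be the schematic
closure of the image of $\Pi$. It is a finite flat subgroup scheme, because $R$ is a field or a Dedekind domain.
The pointed reduction of $P_K$ to $G'_K$ gives a section of the finite morphism $P/G'\to U$ over $U_K$. This
section extends over $U$, since $U$ is normal. Its preimage in $P$ is a $G'$-torsor. It is closed in $P$, so
it contains the marked point.

Choose a minimal torsor $P_0$ whose group $G_0$ has the largest possible order. Let $P$ be any pointed
$G$-torsor, and let $P_1$, with group $G_1\subseteq G_0\times G$, be a minimal reduction of $P_0\times_UP$. The map
$G_{1,K}\to G_{0,K}$ is faithfully flat, hence an isomorphism by maximality. So $P_1\to P_0$ is a finite
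birational morphism of normal integral schemes, and is an isomorphism. Taking fibers over $x$ gives
$G_1\cong G_0$. Thus $P$ is induced from $P_0$ by a homomorphism $G_0\to G$. This homomorphism is unique,
because $\Pi\to G_{0,K}$ is faithfully flat and $G_0$ is flat. Hence $\piN(U,x)=G_0$ has the required properties.
\end{proof}

We end by removing the boundary and the projectivity from \cite[Thm.~7.4]{CLMST} when the base has
dimension one.

\begin{corollary}\label{cor:etale}
In Setup~\ref{setup}, let $R$ be a henselian discrete valuation ring with algebraically closed residue field.
Let $m$ be the multiplicity of a component of the special fiber of $X$. For every big open $U\subseteq X$, the
group $\pet(U)$ is finite, of order dividing $mN(X)$.
\end{corollary}
\begin{proof}
Let $Y$ be the normalization of $X$ in a connected finite \'etale cover of $U$ of degree $n$. Then
$R'=H^0(Y,\cO_Y)$ is a discrete valuation ring, finite and totally ramified over $R$. Let $K'$ be its field of
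fractions, and let $e=[K':K]$. Since $Y\to X$ is \'etale in codimension one, a uniformizer of $R$ has order $m$
along some prime divisor of $Y$. So $e$ divides $m$. The extension $K'/K$ is separable, because $X_K$ is
geometrically reduced. Thus $Y_K\times_{K'}\bar K\to X_{\bar K}$ is a crepant cover of degree $n/e$, and $n/e$
divides $N(X)$.
\end{proof}

\end{document}
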